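\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cdim}{\operatorname{cdim}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}

\title[Splitting algebras by Fano complete intersections]{Splitting division algebras of arbitrary degree by Fano complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

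\begin{abstract}
Let $A$ be a central division algebra in characteristic zero whose index and exponent both equal $q_1\cdots q_r$, the $q_j$ being powers of distinct primes. A conjecture of Colliot-Th\'el\`ene, Karpenko and Merkurjev predicts that every generic splitting variety of $A$ has dimension at least $\sum(q_j-1)$. We prove this bound, for every $r$ and every such $A$, for all splitting varieties whose Cox ring of Galois-invariant classes is a complete intersection with rational singularities. More precisely, a finite abelian group is the Brauer kernel of a $d$-dimensional variety of this kind if and only if its elementary divisors $q$ satisfy $\sum(q-1)\leq d$. We do not settle the conjecture for arbitrary splitting varieties.
\end{abstract}
\maketitle

\section{Canonical dimension and Brauer kernels}

Throughout, $F$ is a field of characteristic zero with algebraic closure $\bar F$. Varieties are geometrically integral, and $\bar Y$ denotes $Y_{\bar F}$.

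\begin{dfn}
The \emph{canonical dimension} $\cdim(X)$ of a smooth projective variety $X$ is the least dimension of the image of a rational map $X\dashrightarrow X$; see \cite{BR05,KM06}. The \emph{Brauer kernel} of a variety $Y$ is
$$B(Y):=\ker\bigl(\Br(F)\to\Br(F(Y))\bigr).$$
We say that $Y$ \emph{splits} an algebra $A$ if $[A]\in B(Y)$.
\end{dfn}

We will compare the dimension of $Y$ with the following measure of the size of $B(Y)$.

\begin{dfn}
For a finite abelian group $B\simeq\Z/q_1\oplus\cdots\oplus\Z/q_r$, where the $q_j$ are powers of not necessarily distinct primes, put
$$\si(B):=\sum_{j=1}^r(q_j-1).$$
We abbreviate $\si(\Z/m)$ to $\si(m)$.
\end{dfn}

If $B$ is a $p$-group, then $\Fp[B]\simeq\Fp[t_1,\ldots,t_r]/(t_1^{q_1},\ldots,t_r^{q_r})$. Thus $\si(B)$ is the largest $s$ for which the $s$-th power of the augmentation ideal is nonzero. It follows that $\si$ does not increase on passing to a quotient of a finite abelian group or, by duality, to a subgroup. Also $\si(m)\leq m-1$. If $m=ab$ with $a,b\geq2$ coprime, then $\si(m)\leq a+b-2\leq ab/2$. Hence
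\begin{equation}\label{half}
\si(m)\leq m/2\quad\text{if $m$ has at least two distinct prime factors.}
\end{equation}

Now let $Y$ be normal and projective, with smooth locus $U$, and put
$$\Gamma:=\Cl(\bar Y)^{\Gal(\bar F/F)}.$$
We have $\Pic(\bar U)=\Cl(\bar Y)$, and the units on $\bar U$ are constant. The Hochschild--Serre spectral sequence therefore gives an exact sequence
$$\Pic(U)\longrightarrow\Gamma\stackrel{\al}{\longrightarrow}\Br(F)\longrightarrow\Br(U).$$
Since $\Br(U)$ embeds in $\Br(F(Y))$, we get $B(Y)=\al(\Gamma)$. For $\ga\in\Gamma$, let $h(\ga)$ be the dimension of $H^0(\bar Y,\mathcal O(\ga))$. The Galois group acts semilinearly on this space up to scalars, with a $2$-cocycle representing $\pm\al(\ga)$. Taking determinants shows that
\begin{equation}\label{hzero}
h(\ga)\,\al(\ga)=0.
\end{equation}

Suppose that $\Cl(\bar Y)$ is finitely generated. Inside the Cox ring of $\bar Y$ (see \cite[Ch. 1]{ADHL}) we have the graded domain
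$$R(Y):=\bigoplus_{\ga\in\Gamma}H^0(\bar Y,\mathcal O(\ga)).$$
As $\Gamma$ contains an ample class, the degrees occurring in $R(Y)$ generate $\Gamma$, and the homogeneous fractions of degree zero form the field $\bar F(Y)$. So if $R(Y)$ is finitely generated, then
\begin{equation}\label{dimR}
\dim R(Y)=\dim Y+\rank\Gamma.
\end{equation}

\begin{dfn}\label{cidef}
A normal projective variety $Y$ with $\Cl(\bar Y)$ finitely generated is \emph{of complete intersection type} if the following conditions hold.
\begin{enumerate}
\item The $\bar F$-algebra $R(Y)$ is generated by nonzero homogeneous elements $x_1,\ldots,x_N$ of nonzero degrees, and their ideal of relations is generated by homogeneous polynomials $f_1,\ldots,f_c$ with $c=N-\dim R(Y)$.
\item $\Spec R(Y)$ has rational singularities.
\end{enumerate}
\end{dfn}

Products of Severi--Brauer varieties are of this type, since their ring is a polynomial ring. So are all $F$-forms of well formed quasi-smooth Fano weighted complete intersections of dimension at least $3$, for which $\Gamma=\Z$ and $R(Y)$ is the coordinate ring. Condition (2) is the Fano condition: up to the usual finiteness hypotheses, varieties of Fano type are those with log terminal Cox rings \cite{Br,GOST}. We place no restriction on the rank of $\Gamma$, the weights, or the number and degrees of the equations, and $Y$ may be singular.

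\section{Reductions}

Let $A$ be a central division $F$-algebra of index $n=q_1\cdots q_r$, where the $q_j$ are powers of distinct primes. Write $A\simeq A_1\otimes\cdots\otimes A_r$ with $\ind A_j=q_j$. The Severi--Brauer variety $X_1(A)$ has points over the same fields as $X_1(A_1)\times\cdots\times X_1(A_r)$, and so
\begin{equation}\label{upper}
\cdim X_1(A)\leq\sum_{j=1}^r(q_j-1)=\si(n).
\end{equation}
Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM07} conjectured that this is an equality.

The image $Y$ of a rational self-map of $X_1(A)$ is geometrically unirational and splits $A$. Suppose that the exponent of $A$ equals its index, as it always does if $n$ is squarefree or if $F$ is a local field or a number field. Then $B(Y)$ contains $\Z/n$.

\emph{For such algebras, equality in \eqref{upper} would follow from the inequality}
\begin{equation}\label{goal}
\dim Y\geq\si(B(Y))
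\end{equation}
\emph{for geometrically unirational $Y$.} Both sides of \eqref{goal} are birational invariants.

For squarefree $n$, the inequality can be applied one fibration at a time.

\begin{proposition}\label{tower}
Let $n$ be squarefree. Let $F=F_0\subset\cdots\subset F_s$ be fields with $F_i=F_{i-1}(Y_i)$, where each $Y_i$ is an $F_{i-1}$-variety satisfying \eqref{goal}. If $F_s$ splits $A$, then its transcendence degree over $F$ is at least $\si(n)$.
\end{proposition}

\begin{proof}
Let $n_i$ be the exponent of $A_{F_i}$, so that $n_0=n$ and $n_s=1$. The class $n_i[A_{F_{i-1}}]$ lies in $B(Y_i)$ and has order $n_{i-1}/n_i$. These orders are pairwise coprime with product $n$. Hence $\sum\dim Y_i\geq\sum\si(n_{i-1}/n_i)=\si(n)$.
\end{proof}

By the minimal model program \cite{BCHM,Pr}, the function field of any geometrically unirational variety is reached by a tower in which every $Y_i$ is a terminal Fano variety of Picard rank one over $F_{i-1}$.

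A \emph{smooth} Fano variety $Y$ of Picard rank one satisfies \eqref{goal}. Indeed, $\Gamma$ is generated by an ample class $H$, and $-K_Y=mH$ with $m\leq\dim Y+1$ by \cite{KO}. Since $\al(K_Y)=0$, the group $B(Y)$ is cyclic of order dividing $m$.

For singular Fano varieties this argument fails, because $m$ can be much larger than the dimension. For example, take $r=2$, and let $g_j$ be a form of degree $q_j$ defining a smooth anticanonical divisor of $X_1(A_j)$. Give the variables $y$ of $g_1$ weight $q_2$ and the variables $z$ of $g_2$ weight $q_1$. The weighted hypersurface $g_1(y)=g_2(z)$ descends to a Fano variety of Picard rank one birational to $X_1(A_1)\times X_1(A_2)$. It has $m=q_1q_2$ and dimension $q_1+q_2-2$. Singular weighted complete intersections thus already reach the conjectured bound, and the first question is whether any of them goes below it.

\section{Known results}

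Equality holds in \eqref{upper} when $r=1$, by work of Karpenko \cite{K00}; see \cite[Th. 11.4]{BR05}. Mathews \cite{Ma} proved the corresponding incompressibility statement for the generalized Severi--Brauer varieties $X_e(A)$ with $\ind A=2e$ a power of $2$. Karpenko \cite{K13} then computed the canonical $p$-dimension of every flag variety of $A$. Each of these results concerns a single prime, and for general $n$ they give the lower bound $\max_j(q_j-1)$ in place of the sum.

For $r\geq2$, the only published case of the conjecture known to us is $n=6$, proved in \cite{CKM07} from the classification of rational surfaces. Koll\'ar \cite{Ko} has strengthened \eqref{upper} by showing that $X_1(A)$ is birational to the product of the $X_1(A_j)$ and a projective space.

The group $B(Y)$ is also called the Amitsur group of $Y$. It has been studied for del Pezzo surfaces by Liedtke \cite{Li}. Its equivariant analogue has been studied for rational surfaces in \cite{BCDP} and for smooth Fano threefolds by Sharma \cite{Sh1,Sh2}. These works rest on classification in low dimension. In arbitrary dimension, Esser, Ji and Moraga \cite{EJM} obtained sharp bounds for Fano weighted complete intersections in a parallel problem, that of bounding the symmetric groups which act on a Fano variety.

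Our proof uses the following theorem of Musta\c{t}\u{a} \cite[Th. 0.1]{Mu}.
\begin{quote}
\emph{If $Z$ is a locally complete intersection variety with rational singularities over an algebraically closed field of characteristic zero, then every jet scheme $Z_m$ is irreducible.}
\end{quote}
It also borrows three classical ideas. Subadditive functions on finite abelian groups as a source of inequalities are due to Gomory \cite{Go}. The sums of fractional parts below are virtual versions of the ages in the Reid--Tai criterion \cite{Re}. The degree argument at a single prime is of Chevalley--Warning type, in the form found in the work of Olson \cite{Ol} and Wilson \cite{Wi}.

\section{The sharp bound for varieties of complete intersection type}

\begin{theorem}\label{main}
Every variety $Y$ of complete intersection type satisfies
$$\dim Y\geq\si(B(Y)).$$
Conversely, a finite abelian group $B$ with $\si(B)\leq d$ is the Brauer kernel of a $d$-dimensional variety of complete intersection type over a suitable field.

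In particular, let $A$ be a central division $F$-algebra whose index and exponent equal $q_1\cdots q_r$, the $q_j$ being powers of distinct primes. The least dimension of a variety of complete intersection type splitting $A$ is exactly $\sum_{j=1}^r(q_j-1)$.
\end{theorem}

The theorem proves the conjectured bound for all splitting varieties, generic or not, that are birational to one of complete intersection type. For squarefree index, Proposition \ref{tower} extends it to towers of such varieties and of smooth Fano varieties of Picard rank one. It does not by itself compute $\cdim X_1(A)$, since we have no way to give an arbitrary generic splitting field such a model. In squarefree index, what remains is \eqref{goal} for singular terminal Fano varieties of Picard rank one that are not of complete intersection type.

The existence statements are quickly dealt with. For the last one, take $\prod X_1(A_j)$. Given $B\simeq\bigoplus\Z/q_j$ with prime powers $q_j$, let $F=\mathbb C(a_1,b_1,\ldots,a_r,b_r)$, and let $D_j$ be the symbol algebra $(a_j,b_j)$ of degree $q_j$. Iterated residues show that the classes $[D_j]$ generate a copy of $B$. This is the Brauer kernel of $\prod X_1(D_j)\times\mathbb P^{d-\si(B)}$.

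We turn to the lower bound. Fix $Y$ of positive dimension, put $R=R(Y)$, and choose a presentation as in Definition \ref{cidef}. For $\ga\in\Gamma$, put
$$e(\ga):=\#\{i:\deg x_i=\ga\}-\#\{j:\deg f_j=\ga\},$$
so that $\dim R=\sum_\ga e(\ga)$. We will show that Galois descent imposes congruences on the integers $e(\ga)$, that rational singularities impose inequalities on them, and that the two together force their sum to be large.

Degree with respect to an ample divisor is a homomorphism $\lambda:\Gamma\to\Z$ which is positive on nonzero effective classes, and so on every $\deg x_i$. Consequently the $f_j$ have no constant term, and they form a regular sequence in any order.

\begin{proposition}\label{cong}
We have $e(\ga)\,\al(\ga)=0$ for every $\ga\in\Gamma$.
\end{proposition}

\begin{proof}
Let $M$ be the monoid generated by the $\deg x_i$. It has finitely many elements of each $\lambda$-degree, so we can form the ring $\Z[[M]]$ of formal series and its module $B(Y)[[M]]$. The Hilbert series of $R$ is
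$$H=\sum_{\ga\in M}h(\ga)t^\ga=\prod_\ga(1-t^\ga)^{-e(\ga)}.$$
Since $\al$ is additive, the map
$$\partial:\sum a_\ga t^\ga\longmapsto\sum a_\ga\,\al(\ga)\,t^\ga$$
is a derivation. It kills $H$ by \eqref{hzero}. Therefore
$$0=H^{-1}\partial H=\sum_\ga\sum_{k\geq1}e(\ga)\,\al(\ga)\,t^{k\ga}.$$
If some $e(\ga)\al(\ga)$ were nonzero, we could choose such a $\ga$ with $\lambda(\ga)$ minimal. The coefficient of $t^\ga$ on the right would then be $e(\ga)\al(\ga)\neq0$.
\end{proof}

Let $C\subset\Gamma\otimes\Q$ be the cone spanned by the $\deg x_i$. It is polyhedral, has full dimension and contains no line. We write $\ga\in\tau$ if the image of $\ga$ lies in a face $\tau$ of $C$. Put
$$I_\tau=\{i:\deg x_i\in\tau\},\qquad J_\tau=\{j:\deg f_j\in\tau\}.$$
A sum of elements of $C$ lies in $\tau$ only if each summand does. Thus the relations indexed by $J_\tau$ involve only the variables indexed by $I_\tau$.

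\begin{proposition}\label{jets}
Give the variables $x_i$, $i\in I_\tau$, rational weights $w_i\geq0$, not all zero. For $j\in J_\tau$, let $v_j\geq0$ be a rational number such that every monomial of $f_j$ has weight at least $v_j$. Then
$$\sum_{i\in I_\tau}w_i>\sum_{j\in J_\tau}v_j.$$
\end{proposition}

\begin{proof}
Consider the subring
$$R_\tau=\bigoplus_{\ga\in\tau}R_\ga=\bar F[x_i:i\in I_\tau]/(f_j:j\in J_\tau).$$
It is a domain, and $Z=\Spec R_\tau$ has dimension $|I_\tau|-|J_\tau|$ because the $f_j$ form a regular sequence. The remaining graded pieces of $R$ form an ideal, so $Z$ is a retract of $\Spec R$. Hence $Z_m$ is a retract of $(\Spec R)_m$, and is irreducible by Musta\c{t}\u{a}'s theorem. The jets over the smooth locus form a nonempty open subset of $Z_m$, which gives $\dim Z_m=(m+1)\dim Z$.

After scaling, we may assume that the $w_i$ and $v_j$ are integers. Choose $m$ larger than all of them. A point of $Z_m$ is a solution of the equations $f_j=0$, $j\in J_\tau$, in $\bar F[t]/(t^{m+1})$. Let $W\subset Z_m$ be the closed set of solutions with $x_i\equiv0\pmod{t^{w_i}}$ for all $i\in I_\tau$.

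These congruences define an affine space of dimension $(m+1)|I_\tau|-\sum w_i$. On it, the first $v_j$ coefficients of $f_j$ vanish identically. So $W$ is cut out of this space by at most $(m+1)|J_\tau|-\sum v_j$ equations. As $W$ contains the zero jet, we obtain
$$\dim W\geq\dim Z_m-\sum w_i+\sum v_j.$$
Now choose $i$ with $w_i>0$. The constant jet at a point of $Z$ where $x_i\neq0$ does not belong to $W$. Irreducibility gives $\dim W<\dim Z_m$, and the inequality follows.
\end{proof}

The next two propositions concern finite abelian groups only. For $a\in\Q/\Z$, let $\{a\}\in[0,1)$ be its fractional part. We first treat a single prime.

\begin{proposition}\label{oneprime}
Let $K\subset L$ be finite abelian groups with $L/K$ a nontrivial $p$-group. Let $\epsilon:L\to\Z$ satisfy $\epsilon(\beta)\beta=0$ for all $\beta$. For a character $\chi:L\to\Q/\Z$, define the integer
$$b(\chi)=\sum_{\beta\in L}\epsilon(\beta)\{\chi(\beta)\}.$$
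Suppose that $b(\chi)>0$ for every nonzero character $\chi$ of $L/K$. Then some character $\chi$ of $L/K$ satisfies $b(\chi)\geq\si(L)-\si(K)$.
\end{proposition}

\begin{proof}
For a finite abelian $p$-group $P$, let $\Fp[P]$ act on the functions $P\to\Fp$ by translation. Say that a function has \emph{degree at most $s$} if the $(s+1)$-st power of the augmentation ideal kills it. Pulling back along a homomorphism does not raise the degree. The degree of a product is at most the sum of the degrees, by induction and the rule
$$\Delta(\varphi\psi)=(\Delta\varphi)\psi+\varphi(\Delta\psi)+(\Delta\varphi)(\Delta\psi)$$
for a difference operator $\Delta$. The indicator function of $0$ generates a free $\Fp[P]$-module, so its degree is exactly $\si(P)$.

Call $g:P\to\Z$ \emph{good} if, for every $k\geq0$, the function $\binom gk\bmod p$ has degree at most $k$. These functions are the coefficients of $(1+T)^g$. Multiplying and inverting such power series shows that the good functions form a group under addition. This group contains the constants.

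For a power $q$ of $p$, the least residue function $\Z/q\to\{0,\ldots,q-1\}$ is good. Indeed, its $k$-th binomial coefficient vanishes when $k\geq q$. When $k<q$, the function $x\mapsto\binom xk\bmod p$ on $\Z$ has period $q$, because $(1+T)^q\equiv1+T^q\pmod p$, and its $(k+1)$-st difference is zero.

Now let $P$ be the group of characters of $L$ of $p$-power order. Let $q$ be the order of the $p$-primary component of an element $\beta\in L$. The function $\chi\mapsto q\{\chi(\beta)\}$ on $P$ is a pull-back of the least residue function on $\Z/q$, and $q$ divides $\epsilon(\beta)$. Hence $b$ is good on $P$, and so is $b-1$.

Let $K^\perp\subset P$ be the character group of $L/K$, and let $s$ be the maximum of $b$ on $K^\perp$. The function
$$\varphi=\binom{b-1}{s}\bmod p$$
has degree at most $s$. It equals $\binom{-1}{s}=\pm1$ at $0$. It vanishes at the other points of $K^\perp$, since there $0\leq b-1<s$.

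The indicator function $\psi$ of $K^\perp$ is pulled back from $P/K^\perp$, so it has degree at most $\si(P/K^\perp)$. Up to sign, $\varphi\psi$ is the indicator function of $0$. Therefore
$$\si(P)\leq s+\si(P/K^\perp).$$
The groups $P$ and $P/K^\perp$ are dual to the $p$-primary components of $L$ and $K$. The other primary components of $L$ and $K$ coincide. Thus $s\geq\si(L)-\si(K)$.
\end{proof}

We now add up the contributions of the different primes. A function $w$ on a finite abelian group $Q$ is \emph{subadditive} if $w(a+a')\leq w(a)+w(a')$ for all $a,a'$; we allow $w(0)>0$. We call $\bar\epsilon:Q\to\Z$ \emph{positive on subadditive functions} if
$$\sum_{a\in Q}\bar\epsilon(a)w(a)>0$$
for every subadditive $w:Q\to\Q_{\geq0}$ that is not identically zero. The values of $\bar\epsilon$ themselves may be negative. The \emph{push-forward} of a function to a quotient group is obtained by summing over cosets. Push-forward preserves this positivity, since subadditive functions pull back to subadditive functions.

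\begin{proposition}\label{allprimes}
Let $K\subset B$ be finite abelian groups, and let $\epsilon:B\to\Z$ satisfy $\epsilon(\beta)\beta=0$ for all $\beta$. If the push-forward $\bar\epsilon$ of $\epsilon$ to $B/K$ is positive on subadditive functions, then
$$\sum_{\beta\in B}\epsilon(\beta)\geq\si(B)-\si(K)+1.$$
\end{proposition}

\begin{proof}
By a \emph{cut} on a finite abelian group we mean a rational-valued function $u$ with
$$u(0)=0,\qquad 0\leq u<1,\qquad u(a)+u(a')\leq1+u(a+a').$$
If $u$ is a cut on $B/K$, then $1-u$ is positive and subadditive, so $\sum\bar\epsilon(a)>\sum\bar\epsilon(a)u(a)$. It is therefore enough to construct a cut with
\begin{equation}\label{cut}
\sum_{a\in B/K}\bar\epsilon(a)u(a)\geq\si(B)-\si(K).
\end{equation}
We use induction on $[B:K]$, taking $u=0$ if $K=B$.

Suppose that $K\neq B$. We first find a subgroup $K\subsetneq L\subset B$ and a cut $u'$ on $L/K$ such that
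\begin{equation}\label{step}
\sum_{a\in L/K}\bar\epsilon(a)u'(a)\geq\si(L)-\si(K).
\end{equation}
Call an element of $B/K$ \emph{mixed} if its order has at least two distinct prime factors.

\emph{Case 1: $\bar\epsilon(a)>0$ for some mixed $a$.} Choose a lift $\beta\in B$ of $a$ each of whose primary components has the least possible order. The components can be chosen independently, so such a lift exists. Its order $m$ divides the order of every lift of $a$. Hence $m$ divides $\bar\epsilon(a)$, and $\bar\epsilon(a)\geq m$.

Put $L=K+\Z\beta$, a quotient of $K\oplus\Z/m$. Since $m$ has at least two distinct prime factors, \eqref{half} gives
$$\si(L)-\si(K)\leq\si(m)\leq m/2\leq\bar\epsilon(a)/2.$$
The function $u'$ equal to $1/2$ at $a$ and to $0$ elsewhere is a cut satisfying \eqref{step}.

\emph{Case 2: $\bar\epsilon(a)\leq0$ for every mixed $a$.} Choose a prime $p$ dividing $[B:K]$, and let $L/K$ be the $p$-primary component of $B/K$. Let $\chi$ be a nonzero character of $L/K$, extended to $B/K$ by zero on the other primary components. Then $a\mapsto\{\chi(a)\}$ is a nonzero subadditive function. An element $a\notin L/K$ with $\chi(a)\neq0$ is mixed. Consequently
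$$\sum_{a\in L/K}\bar\epsilon(a)\{\chi(a)\}\ \geq\sum_{a\in B/K}\bar\epsilon(a)\{\chi(a)\}\ >\ 0.$$
Proposition \ref{oneprime} thus applies to the restriction of $\epsilon$ to $L$. It supplies a character $\chi$ for which the left side is at least $\si(L)-\si(K)$. The function $u'(a)=\{\chi(a)\}$ is a cut satisfying \eqref{step}.

In either case, induction gives a cut $u''$ on $B/L$ satisfying \eqref{cut} for the pair $L\subset B$. Let $\pi:B/K\to B/L$ be the projection, and define
$$u(a)=\begin{cases}u'(a)&\text{if }a\in L/K,\\ u''(\pi(a))&\text{if }a\notin L/K.\end{cases}$$
We verify the inequality $u(a)+u(a')\leq1+u(a+a')$. If both elements lie in $L/K$, it holds because $u'$ is a cut. If only $a$ does, then $u(a+a')=u(a')$ and $u(a)<1$. If neither does, then
$$u(a)+u(a')\leq1+u''(\pi(a+a'))\leq1+u(a+a'),$$
where the last step uses $u''(0)=0\leq u'$ when $a+a'\in L/K$. So $u$ is a cut. Since $u''(0)=0$, adding \eqref{step} to the inequality for $u''$ gives \eqref{cut}.
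\end{proof}

We return to the variety $Y$. Let $\rho=\rank\Gamma$, and choose faces
$$\{0\}=\tau_0\subset\tau_1\subset\cdots\subset\tau_\rho=C,\qquad\dim\tau_k=k.$$
Let $B_k\subset B(Y)$ be the finite subgroup generated by the classes $\al(\deg x_i)$ with $\deg x_i\in\tau_k$. Then $B_0=0$. Also $B_\rho=B(Y)$, because the $\deg x_i$ generate $\Gamma$.

Say that a generator or relation has \emph{level $k$} if its degree lies in $\tau_k\setminus\tau_{k-1}$. Every generator and every relation has a unique level between $1$ and $\rho$, and at level $k$ the image of its degree under $\al$ lies in $B_k$. Define $\epsilon_k:B_k\to\Z$ by
$$\epsilon_k(\beta)=\sum_{\substack{\ga\in\tau_k\setminus\tau_{k-1}\\ \al(\ga)=\beta}}e(\ga).$$
Proposition \ref{cong} gives $\epsilon_k(\beta)\beta=0$.

We claim that the push-forward $\bar\epsilon_k$ to $B_k/B_{k-1}$ is positive on subadditive functions. Let $w\geq0$ be a nonzero subadditive function on this quotient. For generators and relations of level $k$, put
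$$w_i=w(\al(\deg x_i)),\qquad v_j=w(\al(\deg f_j)).$$
For those of lower level, put $w_i=0$ and $v_j=0$.

A monomial in a relation $f_j$ of level $k$ contains at least one variable of level $k$, and none of higher level. The classes of its level $k$ variables, counted with multiplicity, add up to $\al(\deg f_j)$ modulo $B_{k-1}$. By subadditivity, the monomial has weight at least $v_j$.

There is at least one variable of level $k$, because $\tau_k\neq\tau_{k-1}$. The classes of these variables generate the finite group $B_k/B_{k-1}$, so each element of that group is a nonempty sum of them. As $w\neq0$, some $w_i$ is positive. Proposition \ref{jets}, applied to $\tau_k$, now gives
$$\sum_{a\in B_k/B_{k-1}}\bar\epsilon_k(a)w(a)=\sum w_i-\sum v_j>0,$$
as claimed.

Applying Proposition \ref{allprimes} at each level, we find
$$\dim R=\sum_{k=1}^\rho\ \sum_{\beta\in B_k}\epsilon_k(\beta)\ \geq\ \sum_{k=1}^\rho\bigl(\si(B_k)-\si(B_{k-1})+1\bigr)=\si(B(Y))+\rho.$$
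By \eqref{dimR}, this says that $\dim Y\geq\si(B(Y))$. Finally, if $Y$ splits an algebra of exponent $n$, then $B(Y)$ contains $\Z/n$, and so $\dim Y\geq\si(n)$. Theorem \ref{main} is proved.\qed

\end{document}
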